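\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Ff}{{\EuScript F}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\veps}{\varepsilon}
\newcommand{\finrem}{\hfill{\tiny$\blacksquare$}}

\begin{document}

\title[A short proof of a Nash curve selection lemma]{A short proof of the Nash curve selection lemma\\ through finitely many points}
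\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curve selection lemma reaches one adherent point of a semialgebraic set by a Nash arc. Fernando's `smart Nash curve' theorem extends it to finitely many points: it produces a Nash path that visits prescribed points and regions at prescribed times and approximates a given continuous path. His proof goes through resolution of singularities, a general position argument and polynomial approximation with control of derivatives.

We give a short proof of the full statement that needs none of these tools. The Nash path is obtained from a polynomial path by taking at each time the nearest point of the Zariski closure of the semialgebraic set. A rescaling and the implicit function theorem show that this projection stays analytic when it crosses singular points. The same argument covers the piecewise linear case and yields Nash paths through finitely many points of any semialgebraic set connected by analytic paths.
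\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Suppose that a continuous path $\beta$ travels through a semialgebraic set and visits some given points (control points) at some given moments (control times). The following question is studied by Fernando in \cite{f2}.

\begin{prob}[Nash paths with a prescribed itinerary]\label{prob}
{\em Is there a Nash path close to $\beta$ that visits the same control points at the same times, and runs through the same regions in between?}
\end{prob}

The difficulty is that the control points may be singular points of the set, or lie on the boundaries of the regions.

\subsection{Semialgebraic setting}
We follow the terminology of \cite{bcr}. A path $[a,b]\to\R^n$ is {\em Nash} if it extends to a smooth semialgebraic map on an open interval. A map defined on a subset of an affine space is {\em analytic at a point} if it agrees near that point with a convergent power series. We write $\cl(\cdot)$ for Euclidean closures and $\|\cdot\|$ for the Euclidean norm. Regular points, and the set $\Reg(\Ss)$ attached to a semialgebraic set $\Ss$, are recalled in \S\ref{reg}.

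A {\em bridge} from $\Ss_1\subset\R^n$ to $\Ss_2\subset\R^n$ with {\em base point} $q$ is an analytic path $\lambda:[-1,1]\to\R^n$ with $\lambda([-1,0))\subset\Ss_1$, $\lambda(0)=q$ and $\lambda((0,1])\subset\Ss_2$. The Nash bridges of \cite{f2} are parameterized by such paths.

\subsection{State of the art}
For open regions of $\R^n$, Fernando and Ueno solved Problem \ref{prob} with polynomial paths \cite[Lem.3.1]{fu}. Paths of this kind are used to represent semialgebraic sets as images of closed balls \cite{cf1,fu}. The general solution is \cite[Main Thm.1.8]{f2}, and the only proof we know is the one given there. It treats dimension one separately, by normalization. In higher dimension it puts $\beta$ in general position with the help of the theory of Nash images \cite{f1}, lifts it to a resolution of singularities and passes to a Nash tubular neighborhood. The lifted path is then approximated together with finitely many derivatives.

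More recently, Carbone and Fernando proved a relative Nash approximation theorem for domains of any dimension \cite[Thm.1.2]{cf2}. Its targets are Nash manifolds with corners, whereas Problem \ref{prob} allows arbitrary singularities.

\subsection{Main results}
We reprove the two main theorems of \cite{f2}, under slightly weaker hypotheses.

\subsubsection{General case}
The first one answers Problem \ref{prob}.

\begin{mthm}[Smart Nash curve]\label{main}
Let $\Ss\subset\R^n$ be a semialgebraic set of pure dimension. For $i=1,\ldots,r$ let $\Ss_i$ be a connected open semialgebraic subset of $\Reg(\Ss)$, repetitions being allowed, and let $p_i\in\cl(\Ss_i)$. For $i<r$ suppose that there is a bridge from $\Ss_i$ to $\Ss_{i+1}$ with base point $q_i$. Given times $0<t_1<s_1<t_2<\cdots<s_{r-1}<t_r<1$, there is a Nash path $\alpha:[0,1]\to\R^n$ such that:
\begin{itemize}
\item[(i)] $\alpha([0,1])\subset\bigcup_{i=1}^r\Ss_i\cup\{p_1,\ldots,p_r,q_1,\ldots,q_{r-1}\}$.
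\item[(ii)] $\alpha(t_i)=p_i$ for $1\leq i\leq r$.
\item[(iii)] $\alpha((t_i,s_i))\subset\Ss_i$, $\alpha(s_i)=q_i$ and $\alpha((s_i,t_{i+1}))\subset\Ss_{i+1}$ for $1\leq i<r$.
\end{itemize}
Moreover, call a continuous path $\beta:[0,1]\to\R^n$ {\em admissible} if it satisfies {\em(i)--(iii)} and is analytic at each $t_i$, at each $s_i$ and at each $t$ with $\beta(t)\notin\bigcup_{i=1}^r\Ss_i$. For every admissible $\beta$ and every $\veps>0$ one can choose $\alpha$ with $\|\alpha-\beta\|<\veps$ on $[0,1]$.
\end{mthm}

\begin{remark}
In \cite[Main Thm.1.8]{f2} the path $\beta$ is continuous and semialgebraic and satisfies (i)--(iii). The finite set $\eta(\beta)$ where it fails to be Nash is required to avoid $0$, $1$ and the times $t_i,s_i$, and to be mapped into $\bigcup_i\Ss_i$. Such a path is admissible, so Main Theorem \ref{main} contains that statement.\finrem
\end{remark}

\subsubsection{Piecewise linear sets and sets connected by analytic paths}
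The next result contains \cite[Thm.1.6 \& Main Thm.1.9]{f2}.

\begin{mthm}[Open and PL cases]\label{pl}
If in Main Theorem {\em\ref{main}} the sets $\Ss_i$ are open in $\R^n$ and $\Ss$ is their union, then $\alpha$ can be chosen polynomial. Suppose in addition that the $\Ss_i$ are convex, for instance interiors of convex polyhedra. Let $\sigma:[t_1,t_r]\to\R^n$ be the path with $\sigma(t_i)=p_i$ and $\sigma(s_i)=q_i$ that is affine between consecutive times. Then $\sigma$ is a uniform limit on $[t_1,t_r]$ of polynomial paths that satisfy {\em(i)--(iii)}.
\end{mthm}

We also obtain \cite[Cor.1.4]{f2} without appealing to \cite{f1}.

\begin{cor}[Nash curve selection through finitely many points]\label{cor}
Let $\Ss\subset\R^n$ be a semialgebraic set in which any two points are joined by an analytic path. For all $x_1,\ldots,x_r\in\Ss$ and $0\leq t_1<\cdots<t_r\leq1$ some Nash path $\alpha:[0,1]\to\Ss$ satisfies $\alpha(t_i)=x_i$ for every $i$.
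\end{cor}

\subsubsection{Nearest points}
All three results follow from one approximation theorem. Let $X\subset\R^n$ be a non-empty algebraic set. As $X$ is closed, every $y\in\R^n$ has at least one nearest point in $X$. If there is exactly one, we denote it by $\pi(y)$ and say that $\pi$ is {\em defined} at $y$. For a finite set $T\subset[0,1]$ put $w_T(t):=\prod_{\tau\in T}(t-\tau)$, and note that $|w_T|\leq1$ on $[0,1]$.

\begin{thm}[Nearest point approximation]\label{approx}
Let $M$ be an open semialgebraic subset of $X$ whose points are all regular of the same dimension $d$. Let $T\subset[0,1]$ be finite and let $\beta:[0,1]\to X$ be a continuous path, analytic at the points of $T$, with $\beta([0,1]\setminus T)\subset M$. Let $\Ff$ be a finite family of pairs $(J,V)$, where $J\subset[0,1]$ is a compact interval, $V$ is an open semialgebraic subset of $X$ and $\beta(J\setminus T)\subset V$. Then for each $\veps>0$ and each integer $m\geq1$ there is a polynomial path $P:\R\to\R^n$ such that:
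\begin{itemize}
\item[(1)] $\alpha:=\pi\circ P$ is defined and Nash on $[0,1]$.
\item[(2)] $\|\alpha-\beta\|\leq\veps|w_T|^m$ on $[0,1]$. In particular, $\alpha=\beta$ on $T$.
\item[(3)] $\alpha(J\setminus T)\subset V$ for each $(J,V)\in\Ff$.
\end{itemize}
\end{thm}

\subsubsection{Origin of the ideas}
For smooth targets it is classical to approximate by polynomials and then project to the nearest point, see \cite{n} and \cite[\S8.9]{bcr}. Our observation is that this still works across singular points, provided that $P$ has high enough contact with $\beta$ at $T$ (Lemma \ref{key}). This replaces the resolution of singularities. It also removes the general position argument and the separate treatment of curves.

The ingredients are known. The rescaling in Lemma \ref{key} is the device behind Hensel's lemma and Tougeron's implicit function theorem \cite{t}, see also \cite{r}. Lemma \ref{eqs} uses the usual critical equations of the distance function \cite{dhost}. Lemma \ref{loj} is an inequality of \L ojasiewicz type, and its exponent is found in the same way as the orders of contact in \cite{f2,fu}. Approximating a quotient by $w_T^N$ is a standard way to combine approximation and interpolation. For {\em holomorphic} maps, Nash approximation with singular targets is due to van den Dries \cite{vdd} in one variable and to Lempert \cite{l} in general; we do not use their theorems.

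We do not reprove the quantitative results of \cite{f2} on Bernstein polynomials, moment curves and degree bounds, which are not part of the statements of its main theorems.

\subsection{Structure of the article}
Section \ref{s2} lists the textbook facts we need and proves two elementary lemmas. Section \ref{s3} contains the proof of Theorem \ref{approx}. In Section \ref{s4} we deduce Main Theorems \ref{main} and \ref{pl} and Corollary \ref{cor}.

\section{Basic facts and preliminary lemmas}\label{s2}

\subsection{Standard results}
Besides Weierstrass' approximation theorem for continuous functions, Hermite interpolation, the analytic implicit function theorem and the Tarski--Seidenberg principle, we use the following.
\begin{itemize}
\item[(A)] {\em Finiteness theorem} \cite[Thm.2.7.2]{bcr}. An open semialgebraic subset of $\R^n$ is a finite union of sets $\{h_1>0,\ldots,h_e>0\}$, where the $h_j$ are polynomials.
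\item[(B)] {\em Curve selection at one point} \cite[Prop.8.1.13]{bcr}. If $\Ss\subset\R^n$ is semialgebraic and $p\in\cl(\Ss)$, there is a Nash map $\gamma:(-1,1)\to\R^n$ with $\gamma(0)=p$ and $\gamma((0,1))\subset\Ss$.
\item[(C)] A function on an open interval is Nash if and only if it is analytic and its graph lies in the zero set of a non-zero polynomial \cite[Prop.8.1.8]{bcr}.
\end{itemize}
By (C), {\em an analytic semialgebraic path on $[0,1]$ is Nash}. Indeed, the graph of each component satisfies a non-trivial polynomial equation, and this equation persists for the analytic continuation to a slightly larger open interval.

\subsection{Regular points}\label{reg}
A point $a$ of an algebraic set $X\subset\R^n$ is {\em regular of dimension $d$} if there are $n-d$ polynomials that vanish on $X$, have independent gradients at $a$, and whose common zero set agrees with $X$ near $a$. In that case $X$ is a $d$-dimensional manifold near $a$.

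Let $X$ be the Zariski closure of a semialgebraic set $\Ss$ and let $\widetilde X\subset\C^n$ be its complexification. As in \cite[\S2.1]{f2}, $\Reg(\Ss)$ denotes the interior of $\Ss\setminus\Sing(\widetilde X)$ in $X\setminus\Sing(\widetilde X)$. It is open in $X$. The ideal of $\widetilde X$ is generated by real polynomials, so by the Jacobian criterion each $a\in\Reg(\Ss)$ is a regular point of $X$ of some dimension. Since $\Ss$ and $X$ agree near $a$, this is the local dimension of $\Ss$ at $a$. Thus, {\em if $\Ss$ has pure dimension $d$, all points of $\Reg(\Ss)$ are regular points of $X$ of dimension $d$}.

\subsection{Distance from a path to a closed semialgebraic set}
We agree that the distance to the empty set is $+\infty$.

\begin{lem}\label{loj}
Let $C\subset\R^n$ be a closed semialgebraic set, $J\subset[0,1]$ a compact interval and $T\subset[0,1]$ a finite set. Let $\beta:J\to\R^n$ be continuous, analytic at the points of $T\cap J$, and such that $\beta(J\setminus T)\cap C=\varnothing$. Then there are $\kappa>0$ and an integer $\ell\geq1$ with $\dist(\beta(t),C)\geq\kappa|w_T(t)|^\ell$ for all $t\in J$.
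\end{lem}
\begin{proof}
Assume $C\neq\varnothing$. The distance is continuous, and it is positive outside $T$. Also $|w_T(t)|\leq|t-\tau|\leq1$ for $\tau\in T$. By compactness it suffices to bound the distance below by some $\kappa|t-\tau|^\ell$ when $t\in J$ approaches a point $\tau\in T\cap J$ from one side.

Apply (A) to $\R^n\setminus C$. By analyticity, each of the finitely many polynomials involved has constant sign at $\beta(t)$ for such $t$. Hence a single set $\{h_1>0,\ldots,h_e>0\}\subset\R^n\setminus C$ contains all these points $\beta(t)$. If $\ell$ exceeds the orders of the $h_j\circ\beta$ at $\tau$, then $h_j(\beta(t))\geq|t-\tau|^\ell$ for all $j$ once $t$ is close enough to $\tau$. Let $L>0$ be a Lipschitz constant for all the $h_j$ on the set of points at distance $\leq1$ from $\beta(J)$. Each $x\in C$ has $h_j(x)\leq0$ for some $j$, so either $\|\beta(t)-x\|>1$ or
$$
|t-\tau|^\ell\leq h_j(\beta(t))-h_j(x)\leq L\|\beta(t)-x\|.
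$$
This gives the bound with $\kappa=\min\{1,1/L\}$.
\end{proof}

\subsection{Equations for nearest points}
If $x$ is a nearest point of $X$ to $y$, then
\begin{equation}\label{two}
\|x-a\|\leq\|x-y\|+\|y-a\|\leq2\|y-a\|\quad\text{for every $a\in X$.}
\end{equation}

\begin{lem}\label{eqs}
Let $M\subset X$ be as in Theorem {\em\ref{approx}} and let $a\in M$. There is a polynomial map $F:\R^n\times\R^n\to\R^n$ such that:
\begin{itemize}
\item[(a)] $F(x,y)=0$ whenever $x$ is a nearest point of $X$ to $y$ and $x\in M$.
\item[(b)] The Jacobian matrix $D_xF(a,a)$ is invertible.
\end{itemize}
\end{lem}
Note that (a) holds on all of $M$, and not only near $a$.
\begin{proof}
Put $c:=n-d$ and choose polynomials $f_1,\ldots,f_c$ that vanish on $X$ and have independent gradients at $a$. Order the coordinates so that the first $c$ columns of their Jacobian matrix at $a$ are independent. For $c<j\leq n$ let $\Delta_j(x,\xi)$ be the minor on the columns $1,\ldots,c,j$ of the matrix with rows $\nabla f_1(x),\ldots,\nabla f_c(x),\xi$. Define
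$$
F(x,y):=\big(f_1(x),\ldots,f_c(x),\Delta_{c+1}(x,x-y),\ldots,\Delta_n(x,x-y)\big).
$$
If $x\in M$ is a nearest point to $y$, the $c+1$ vectors $\nabla f_1(x),\ldots,\nabla f_c(x),x-y$ lie in the normal space of $M$ at $x$, which has dimension $c$. This proves (a).

As $\Delta_j$ is linear in $\xi$, the entries of $D_xF(a,a)\xi$ are the numbers $\langle\nabla f_i(a),\xi\rangle$ and $\Delta_j(a,\xi)$. If the latter vanish, then $\xi$ is a linear combination of the $\nabla f_i(a)$, because these minors border a non-zero minor of order $c$. If the former vanish too, then $\xi$ is orthogonal to itself. This proves (b).
\end{proof}

\section{Projecting polynomial paths onto algebraic sets}\label{s3}

Throughout this section $X$, $M$, $T$ and $\beta$ are as in Theorem \ref{approx}, and $w:=w_T$.

\subsection{Analyticity of the nearest point}
The first part of the next lemma is well known. The second is the heart of the proof.

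\begin{lem}\label{key}
{\em(1)} The map $\pi$ is defined and analytic on a neighborhood of $M$ in $\R^n$.

{\em(2)} If $\tau\in T$ and the integer $N$ is large enough, then $(t,v)\mapsto\pi(\beta(t)+(t-\tau)^Nv)$ is defined and analytic on a neighborhood of $(\tau,0)$ in $[0,1]\times\R^n$.
\end{lem}
\begin{proof}
(1) Let $a\in M$ and take $F$ from Lemma \ref{eqs}, so that $F(a,a)=0$. By the implicit function theorem, the zeros of $F$ near $(a,a)$ form the graph $x=\psi(y)$ of an analytic map. If $y$ is close to $a$, then by \eqref{two} every nearest point $x$ to $y$ is close to $a$. Hence $x\in M$ and $F(x,y)=0$, so $x=\psi(y)$.

(2) Translate the parameter so that $\tau=0$. It suffices to find one suitable $N$, since replacing $v$ by $tv$ passes from $N$ to $N+1$.

Choose an interval $I$, a neighborhood of $0$ in the domain of $\beta$, on which $\beta$ is analytic and such that $\beta(I\setminus\{0\})\subset M$. Take $F$ from Lemma \ref{eqs} for some point $a\in\beta(I\setminus\{0\})$. By (a) and continuity, $F(\beta(t),\beta(t))=0$ on $I$. By (b), the determinant of the analytic matrix $A(t):=D_xF(\beta(t),\beta(t))$ is not identically zero on $I$, so it has finite order at $0$. Using this and Lemma \ref{loj}, fix $k\geq1$ so large that:
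\begin{itemize}
\item $B(t):=t^kA(t)^{-1}$ extends analytically to $t=0$, with $B(0)=0$.
\item $\dist(\beta(t),X\setminus M)\geq|t|^k$ for all small $t\in I$.
\end{itemize}
Expanding the polynomial map $F$ at $(\beta(t),\beta(t))$ gives, for small $t$,
\begin{equation}\label{taylor}
\begin{split}
F(\beta(t)+t^ku,\ \beta(t)+t^{2k}v)&=t^kA(t)u+t^{2k}R(t,u,v)\\
&=t^kA(t)\big(u+B(t)R(t,u,v)\big),
\end{split}
\end{equation}
where $R$ is analytic. The map $G(t,u,v):=u+B(t)R(t,u,v)$ satisfies $G(0,u,v)=u$. By the implicit function theorem, its zeros near the origin form the graph $u=\varphi(t,v)$ of an analytic map.

Now let $(t,v)$ be small, with $t\in I\setminus\{0\}$, and let $x$ be any nearest point of $X$ to $y:=\beta(t)+t^{2k}v$. By \eqref{two},
$$
\|x-\beta(t)\|\leq2|t|^{2k}\|v\|<|t|^k.
$$
Thus $x\in M$, so $F(x,y)=0$. Put $u:=t^{-k}(x-\beta(t))$. As $t^kA(t)$ is invertible, \eqref{taylor} gives $G(t,u,v)=0$. As $\|u\|\leq2\|v\|$ is small, $u=\varphi(t,v)$. Therefore the nearest point is unique, and
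$$
\pi(\beta(t)+t^{2k}v)=\beta(t)+t^k\varphi(t,v).
$$
This formula also holds for $t=0$, because $\beta(0)\in X$. Hence $N=2k$ is as required.
\end{proof}

\begin{remark}
The map $\pi$ itself need not be defined on any neighborhood of $\beta(\tau)$. If $X$ is the cusp parameterized by $(t^2,t^3)$, every point $(s,0)$ with $s>0$ has two nearest points in $X$. The factor $(t-\tau)^N$ keeps the perturbed path away from such points.\finrem
\end{remark}

\subsection{Proof of Theorem \ref{approx}}
Apply Lemma \ref{loj} to $\beta|_J$ and $C:=X\setminus V$ for each $(J,V)\in\Ff$. After increasing $m$ and decreasing $\veps$, we have $\veps|w(t)|^m<\dist(\beta(t),X\setminus V)$ for all these pairs and all $t\in J\setminus T$. Since $\alpha$ takes its values in $X$, assertion (3) will then follow from (1) and (2).

Fix $N\geq m$ such that Lemma \ref{key}(2) holds at every $\tau\in T$. By Hermite interpolation there is a polynomial path $H$ such that $\beta-H$ vanishes to order at least $N$ at each point of $T$. Then
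$$
\beta=H+w^Ng,
$$
where $g:[0,1]\to\R^n$ is continuous, and analytic at the points of $T$. We claim: {\em The map
$$
\Psi(t,z):=\pi\big(H(t)+w(t)^Nz\big)
$$
is defined and analytic on a neighborhood in $[0,1]\times\R^n$ of each point $(\tau,g(\tau))$ of the graph of $g$.}

If $\tau\notin T$, this follows from Lemma \ref{key}(1), because $H(\tau)+w(\tau)^Ng(\tau)=\beta(\tau)\in M$. If $\tau\in T$, write
$$
H(t)+w(t)^Nz=\beta(t)+(t-\tau)^Nv(t,z),\qquad v(t,z):=\Big(\frac{w(t)}{t-\tau}\Big)^N(z-g(t)).
$$
The map $v$ is analytic at $(\tau,g(\tau))$ and vanishes there, so Lemma \ref{key}(2) proves the claim.

The graph of $g$ is compact. Hence there is $0<\delta\leq\veps/2$ such that $\Psi$ is defined and analytic wherever $\|z-g(t)\|<\delta$. By Weierstrass' theorem choose a polynomial path $Q$ with $\|Q-g\|<\delta$ on $[0,1]$, and put $P:=H+w^NQ$. Then $\alpha(t)=\pi(P(t))=\Psi(t,Q(t))$ is defined and analytic on $[0,1]$. Its graph
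$$
\{(t,x)\in[0,1]\times X:\ \|x-P(t)\|\leq\|x'-P(t)\|\text{ for all }x'\in X\}
$$
is semialgebraic by the Tarski--Seidenberg principle, so $\alpha$ is Nash. Finally, \eqref{two} gives
$$
\|\alpha-\beta\|\leq2\|P-\beta\|\leq2\delta|w|^N\leq\veps|w|^m
$$
on $[0,1]$, as required.\qed

\section{Nash and polynomial paths inside semialgebraic sets}\label{s4}

\subsection{Proof of Main Theorem \ref{main}}
Let $X$ be the Zariski closure of $\Ss$ and put $M:=\bigcup_{i=1}^r\Ss_i$. By \S\ref{reg}, the sets $\Ss_i$ and $M$ are open in $X$ and consist of regular points of dimension $\dim(\Ss)$. The points $p_i,q_i$ belong to $X$, because $X$ is closed.

\smallskip
\noindent{\sc Step 1. Construction of an admissible path.}
By (B) there are Nash maps $\gamma_i$ with $\gamma_i(0)=p_i$ and $\gamma_i((0,1))\subset\Ss_i$. Let $\lambda_i$ be the given bridge from $\Ss_i$ to $\Ss_{i+1}$. For small $\delta>0$ define
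\begin{equation}\label{beta}
\beta(t):=\begin{cases}
\gamma_i((t-t_i)^2)&\text{if $|t-t_i|\leq\delta$,}\\
\lambda_i(t-s_i)&\text{if $|t-s_i|\leq\delta$.}
\end{cases}
\end{equation}
The two ends of each gap between consecutive intervals in \eqref{beta} are mapped into the same set $\Ss_i$. This set is a connected manifold, so we can fill the gap with a continuous path in $\Ss_i$. On $[0,t_1-\delta]$ and on $[t_r+\delta,1]$ we extend $\beta$ continuously by constants. The resulting path is admissible.

\smallskip
\noindent{\sc Step 2. Approximation of an admissible path.}
Let $\beta$ be any admissible path. If it is constant, take $\alpha:=\beta$. Otherwise we claim: {\em The set $Z:=\beta^{-1}(X\setminus M)$ is finite}.

By (i), $Z$ is a finite union of fibers $\beta^{-1}(b)$ with $b\notin M$. Such a fiber is closed, and $\beta$ is analytic at each of its points. By the identity principle, the set of its accumulation points is open and closed in $[0,1]$. It is empty because $\beta$ is not constant, so the fiber is finite.

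Apply Theorem \ref{approx} with $T:=Z\cup\{t_1,\ldots,t_r,s_1,\ldots,s_{r-1}\}$, with $m:=1$, with $\veps/2$ in place of $\veps$, and with the pairs
$$
([0,1],M),\qquad([t_i,s_i],\Ss_i),\qquad([s_i,t_{i+1}],\Ss_{i+1})\qquad(1\leq i<r).
$$
We get a Nash path $\alpha$ with $\|\alpha-\beta\|<\veps$. Conditions (i)--(iii) hold at the times in $T$ because $\alpha=\beta$ there. They hold at all other times by Theorem \ref{approx}(3), as required.\qed

\subsection{Proof of Main Theorem \ref{pl}}
Here $X=\R^n$, so $\pi$ is the identity and the path $\alpha$ obtained above is polynomial. If the $\Ss_i$ are convex, fill the gaps in {\sc Step 1} with affine paths, and call the resulting admissible path $\beta_\delta$. On the parts of the intervals in \eqref{beta} that lie in $[t_1,t_r]$, the maximum of $\|\beta_\delta-\sigma\|$ tends to $0$ with $\delta$, by continuity of $\gamma_i$, $\lambda_i$ and $\sigma$. On each gap $\beta_\delta-\sigma$ is affine, so its norm is largest at an end point. Thus $\beta_\delta\to\sigma$ uniformly on $[t_1,t_r]$, and it remains to apply {\sc Step 2} to $\beta_\delta$.\qed

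\subsection{Proof of Corollary \ref{cor}}
Let $d:=\dim(\Ss)$ and let $X$ be the Zariski closure of $\Ss$. We use three standard facts on dimension \cite[\S2.8 \& \S3.3]{bcr}: Zariski closure preserves the dimension of a semialgebraic set; the points of $X$ that are not regular of dimension $d$ form an algebraic set $Y$ of dimension $<d$; and $\dim(\cl(E)\setminus E)<\dim(E)$ for every semialgebraic set $E\neq\varnothing$.

Put $E:=X\setminus\Ss$ and $M:=X\setminus(Y\cup\cl(E))\subset\Ss$. The set $\Ss\setminus M$ is contained in $Y\cup(\cl(E)\setminus E)$, so it has dimension $<d$. Hence there are a polynomial $h$ that vanishes on $\Ss\setminus M$ and a point $a\in\Ss$ with $h(a)\neq0$. Choose analytic paths $\gamma_i:[0,1]\to\Ss$ from $x_i$ to $a$. Each $h\circ\gamma_i$ is non-zero at $1$, so it has finitely many zeros. For small $\delta>0$ define a continuous path $\beta:[0,1]\to\Ss$ by
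$$
\beta(t):=\begin{cases}
\gamma_i((t-t_i)^2/\delta^2)&\text{if $|t-t_i|\leq\delta$,}\\
a&\text{if $|t-t_i|>\delta$ for all $i$.}
\end{cases}
$$
The set $T:=\{t_1,\ldots,t_r\}\cup\{h\circ\beta=0\}$ is finite, $\beta$ is analytic at its points, and $\beta([0,1]\setminus T)\subset M$. Theorem \ref{approx}, applied with the single pair $([0,1],M)$, gives a Nash path $\alpha$ with $\alpha(t_i)=x_i$ and $\alpha([0,1])\subset M\cup\beta(T)\subset\Ss$, as required.\qed

\end{document}
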